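# Extended Czjzek model and the determination of NMR parameter distributions from MAS and MQMAS spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Extended Czjzek Model (ECM) is examined as an inverse problem for half-integer quadrupolar nuclei in glasses. Its three parameters are obtained exactly, in closed form, from three moments of a multiple-quantum magic-angle spinning (MQMAS) spectrum, whatever the distribution of the chemical shift. Any finite mixture of ECM families is shown to be determined by one spectrum. The model is then dropped altogether. If the chemical shift is independent of the electric field gradient, or is correlated linearly with the squared quadrupolar product, one MQMAS spectrum determines the whole joint distribution of $\delta$, $C_Q$ and $\eta_Q$. Exactly one slope of the correlation is an exception. Finally, when nothing is assumed, no finite number of magnetic fields suffices, whereas infinitely many do.

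## I. Introduction

The sites of a glass differ slightly from one another, so that its NMR parameters are distributed. For a quadrupolar nucleus, the structural information lies in the joint distribution of the isotropic chemical shift $\delta$, the coupling constant $C_Q$ and the asymmetry parameter $\eta_Q$. A spectrum shows this distribution only after an average over orientations. Even the MQMAS experiment [1] provides two frequencies for three distributed parameters.

The usual remedy is a model for the electric field gradient (EFG). The Czjzek model [2–4] takes the EFG to be an isotropic Gaussian tensor. The ECM [3,5] adds a fixed local tensor, which carries the structure of the first coordination shell.

Vasconcelos *et al.* [6] showed that the ECM accounts for the EFG computed in simulated $\mathrm{NaPO_3}$ glass, and gave a three-step procedure to extract its parameters. That procedure uses fitted approximations and treats one family of sites at a time. Its input is the distribution of the principal values, which they took from a simulation because it is not directly measured. They also found that the local tensor must itself be distributed to reproduce the details.

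Measured spectra are analysed numerically, either by fitting a model distribution [4,7,8] or by regularised inversion [9–11]. The centre of gravity of an MQMAS line is known to separate the chemical and quadrupolar isotropic shifts [1]. We know of no proof, however, that a spectrum determines the ECM parameters, still less an arbitrary distribution.

In this paper we give such proofs and locate their limits. Section II recalls the definitions, and Section III states two properties of the lineshapes. Section IV treats in turn one ECM family, several families and an arbitrary distribution. Section V shows what spectra cannot determine. The longer derivations are in the appendices. The work is analytical, and no measurement or simulation is reported.

## II. Distribution of the EFG tensor: background

### A. EFG related definitions

The traceless symmetric tensor $\mathbf V$ is represented by the vector [2]

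$$\mathbf U=\Big(\frac{v_{zz}}2,\ \frac{v_{xz}}{\sqrt3},\ \frac{v_{yz}}{\sqrt3},\ \frac{v_{xy}}{\sqrt3},\ \frac{v_{xx}-v_{yy}}{2\sqrt3}\Big).$$

We write $\eta$ for $\eta_Q$. The unit of EFG is chosen so that $|\mathbf U|^2$ is the magnitude, in ppm, of the isotropic second-order shift of the central transition:

$$r=|\mathbf U|^2=\kappa\,C_Q^2\Big(1+\frac{\eta^2}3\Big),\qquad \kappa=\frac{3\times10^6}{40}\,\frac{I(I+1)-3/4}{[I(2I-1)\nu_0]^2}. \tag{1}$$

Here $I$ is the spin and $\nu_0$ the Larmor frequency. The spectra considered below are even in $\mathbf V$, so we take $V_{zz}\ge0$. The principal values of $\mathbf V/(2\sqrt r)$ are

$$(\lambda_x,\lambda_y,\lambda_z)=\sqrt\ell\,\Big(-\frac{1+\eta}2,\,-\frac{1-\eta}2,\,1\Big),\qquad \ell=\frac1{1+\eta^2/3}\in\Big[\frac34,1\Big].$$

Let $\mathbf n$ be the rotor axis in the principal frame, and put $a=\sum\lambda_in_i^2$ and $b=\sum\lambda_i^2n_i^2$. In the rotor frame,

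$$U_1^2=ra^2,\qquad U_2^2+U_3^2=\frac{4r}3(b-a^2),\qquad U_4^2+U_5^2=r\Big(1+\frac{a^2-4b}3\Big). \tag{2}$$

In an isotropic sample, $\mathbf n$ is uniform on the sphere and independent of $(\delta,r,\eta)$. We write $\langle\cdot\rangle$ for the average over $\mathbf n$ and $E$ for the average over all sites.

### B. Extended Czjzek model

An ECM *family* is defined by

$$\mathbf U=\mathbf U_0+\sigma\mathbf G. \tag{3}$$

The local tensor $\mathbf U_0$ is uniformly oriented and has fixed parameters $r_0$ and $\eta_0$. The vector $\mathbf G$ is an independent standard Gaussian vector in five dimensions.

The parameter $\epsilon$ of Refs. [5,6], the ratio of the root-mean-square norm of the noise to the norm of the local tensor, satisfies $\epsilon^2=5\sigma^2/r_0$. The Czjzek model is the case $r_0=0$, where $\eta_0$ plays no role.

## III. Theoretical approach

### A. Spectral coordinates

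We use second-order perturbation theory and infinitely fast magic-angle spinning (MAS). All sites and orientations are weighted equally, and homogeneous broadening is assumed to have been removed. A *spectrum* is then the probability distribution of the frequencies.

The transition $-m\leftrightarrow m$ has rank-zero and rank-four coefficients proportional to $I(I+1)-3m^2$ and $18I(I+1)-34m^2-5$ [1]. Its frequency, in ppm per unit of coherence order, is

$$\nu_m=\delta-(1-3\mu)\,r-\Big(1-\frac{17\mu}9\Big)\frac{rZ}4,\qquad \mu=\frac{m^2-1/4}{I(I+1)-3/4},$$

where

$$rZ=6U_1^2-4(U_2^2+U_3^2)+U_4^2+U_5^2 .$$

By Eq. (2), $Z=1+5q$ with $q=(7a^2-4b)/3$. The expression for $rZ$ shows that $-4\le Z\le6$, so $-1\le q\le1$.

The MAS spectrum is the distribution of $\nu_{1/2}$. The MQMAS spectrum is the joint distribution of $\nu_{1/2}$ and $\nu_m$ for some $m\ge3/2$. After a shear [1,12], it is the joint distribution of

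$$W=\frac{\nu_m-\nu_{1/2}}{3\mu}=r\,g,\qquad X=\nu_{1/2}+\frac{27}{17}W=\delta+\frac{10}{17}r, \tag{4}$$

with

$$g=1+\omega Z,\qquad \omega=\frac{17}{108},\qquad \frac{10}{27}\le g\le\frac{35}{18}.$$

The coordinate $W$ is free of chemical shift, and $r\le 2.7\,W$. Appendix A gives the orientational moments

$$\langle g\rangle=1,\qquad\langle g^2\rangle=1+4\omega^2, \tag{5}$$

$$\langle g^3\rangle=1+12\omega^2+\frac{16}7\omega^3+\frac{1600}{1001}\,\omega^3\,\frac{3\chi^2-1}2. \tag{6}$$

Here $\chi(\eta)=(1-\eta^2)(1+\eta^2/3)^{-3/2}$, which decreases strictly from 1 to 0 on $[0,1]$.

### B. Signal of an extended Czjzek family

Both $\delta-\nu_{1/2}$ and $W$ are quadratic forms

$$Q=c_0U_1^2+c_1(U_2^2+U_3^2)+c_2(U_4^2+U_5^2).$$

The coefficients $(c_0,c_1,c_2)$ are $(\frac52,0,\frac54)$ for the first and $(\frac{35}{18},\frac{10}{27},\frac{125}{108})$ for the second. In both cases $c_0>c_2>c_1\ge0$.

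Let $Y_0,Y_1,Y_2$ be the three quantities of Eq. (2) for the local tensor. Integration over $\mathbf G$ gives, for $\mathrm{Re}\,s<1/(2\sigma^2c_0)$,

$$L(s)=Ee^{sQ}=\frac{R(s)}{(1-2\sigma^2c_0s)^{1/2}(1-2\sigma^2c_1s)(1-2\sigma^2c_2s)}, \tag{7}$$

$$R(s)=\Big\langle\exp\sum_{i=0}^2\frac{c_is\,Y_i}{1-2\sigma^2c_is}\Big\rangle .$$

For imaginary $s$, this is the quadrupolar free induction decay. It needs one powder average and no tabulated distribution of $(C_Q,\eta)$. The following property is proved in Appendix B.

**(A)** *Let $L_1,\dots,L_J$ belong to distinct families with $\sigma_j>0$. If $A_1,\dots,A_J$ are entire functions and $\sum_jA_jL_j=0$ near $s=0$, then every $A_j$ vanishes identically.*

### C. Asymmetry parameter and edge of the powder pattern

The powder pattern of $q$ ends with a step at $q=\ell$. The positions and heights of such steps are known [13]. Since $\ell$ is monotonic in $\eta$, the steps of a mixture can be removed one after another. Appendix C makes this precise for an arbitrary mixture.

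**(B)** *The distribution of $\eta$ is determined by the density $p$ of $q$ on $(3/4,1)$. If $N(t)$ is the probability that $\ell>t$, any two distributions satisfy*

$$\|N-\tilde N\|\le C\,\|p-\tilde p\|$$

*in the uniform norm and in the $L^1$ norm on $(3/4,1)$, with an absolute constant $C$.*

For $r>0$, the pair $(r,W)$ fixes $q$. Property (B) can therefore be applied to the conditional distribution of $q$ given $r$, or given $(\delta,r)$. It follows that the distribution of $(r,W)$ determines that of $(r,\eta)$, and the distribution of $(\delta,r,W)$ determines that of $(\delta,r,\eta)$.

## IV. Results

### A. Exact extraction of the ECM parameters

**Result 1.** *For one ECM family, with any chemical shift distribution and any dependence between shift and EFG, the first three moments of $W$ give the parameters as follows.*

(i) *With $M_1=EW$ and $M_2=EW^2/(1+4\omega^2)$,*

$$r_0=\sqrt{\frac{7M_1^2-5M_2}2},\qquad\sigma^2=\frac{M_1-r_0}5 .$$

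*If $r_0=0$, the distribution is a Czjzek distribution. Otherwise $\epsilon^2=M_1/r_0-1$.*

(ii) *With $M_3=r_0^3+27r_0^2\sigma^2+189r_0\sigma^4+315\sigma^6$, the parameter $\eta_0$ is the unique solution in $[0,1]$ of*

$$\frac{3\chi(\eta_0)^2-1}2=\frac{1001}{1600\,\omega^3r_0^3}\Big[EW^3-\Big(1+12\omega^2+\frac{16}7\omega^3\Big)M_3\Big].$$

(iii) *The local coupling constant is $C_Q(0)=\big[r_0/\big(\kappa(1+\eta_0^2/3)\big)\big]^{1/2}$.*

*Proof.* By Eq. (5), $M_1=Er$ and $M_2=Er^2$. The variable $r/\sigma^2$ is noncentral chi-square with five degrees of freedom, so

$$Er=r_0+5\sigma^2,\qquad Er^2=r_0^2+14r_0\sigma^2+35\sigma^4,\qquad Er^3=M_3 .$$

Hence $7M_1^2-5M_2=2r_0^2$, which gives (i).

The function $H=r^3(3\chi^2-1)/2$ is a harmonic polynomial in $\mathbf U$ (Appendix A). Isotropic Gaussian noise therefore leaves its mean unchanged: $EH=H(\mathbf U_0)$. Equation (6) now gives (ii), and Eq. (1) gives (iii). ∎

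The term containing $\eta_0$ spans less than 1% of $EW^3$, so step (ii) requires an accurate third moment.

When the tensors are known from a simulation, as in Ref. [6], $M_1$ and $M_2$ are simply the means of $r$ and $r^2$. Step (ii) can then be replaced by the exact identity $E\det\mathbf V=\det\mathbf V_0$, which also gives the sign of $V_{zz}(0)$.

### B. Several families of sites

A glass may contain several families whose lines overlap [6]. Families with the same EFG parameters are counted as one.

**Result 2.** *Consider finite mixtures of ECM families with $\sigma_j>0$, the number of families being unknown.*

(i) *The distribution of $W$ determines the number of families, their weights and their parameters. Nothing is assumed about $\delta$.*

(ii) *Suppose that, within each family, $\delta$ is independent of the EFG and $Ee^{s\delta}$ is finite for all real $s$. Then the one-dimensional MAS spectrum determines the same quantities, and also the shift distribution of each family.*

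The moment condition holds for every Gaussian distribution and every bounded distribution.

*Proof.* Let $p_j$ be the weights and $E_j$ the average over family $j$. With the appropriate coefficients $c_i$ in each case,

$$Ee^{sW}=\sum_jp_jL_j(s),\qquad Ee^{-s\nu_{1/2}}=\sum_jp_j\,E_j[e^{-s\delta}]\,L_j(s).$$

Subtract the expressions for two mixtures with the same spectrum. By (A), the coefficients of each $L_j$ agree. In case (ii), the coefficient gives $p_j$ at $s=0$, and then the shift distribution. ∎

The reduction of this kind of uniqueness to linear independence is classical [14]. The new ingredient is (A).

### C. Distribution obtained without a model of the EFG

We now allow any distribution of $(C_Q,\eta)$ with $Er^2<\infty$, and assume only that

$$\delta=\beta r+\xi,\qquad \xi\ \text{independent of }(r,\eta). \tag{8}$$

The slope $\beta$ and the distribution of $\xi$ are unknown. The case $\beta=0$ is the independence commonly assumed in fits.

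**Result 3.** *Suppose that Eq. (8) holds with $\beta\ne-10/17$. Then one MQMAS spectrum determines the joint distribution of $(\delta,C_Q,\eta)$. No other distribution of the form (8), with any slope, has the same spectrum.*

The proof adapts an identity of Kotlarski, in the conditional-mean form used for repeated noisy measurements [15]. The two measurements of $r$ are here $X$ and $W$.

*Proof.* Put $\alpha=\beta+10/17$, so that $X=\alpha r+\xi$. By Eq. (5), the spectrum gives

$$\mathrm{Var}\,r=\frac{EW^2}{1+4\omega^2}-(EW)^2 .$$

If this vanishes, $r$ is a known constant. Equation (4) then gives the distribution of $(\delta,r,W)$, and (B) concludes. Assume from now on that $\mathrm{Var}\,r>0$.

Define $\Psi(u,s)=Ee^{iur+isW}$ and $\psi(u)=\Psi(u,0)$. The Fourier transform of the spectrum factorises:

$$\Phi(t,s)=Ee^{itX+isW}=E[e^{it\xi}]\,\Psi(\alpha t,s).$$

On some interval $|t|<t_0$, $\Phi(t,0)$ does not vanish. Because $\langle g\rangle=1$, the measurable ratio

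$$K(t)=\frac{E[We^{itX}]}{E[e^{itX}]}=\frac{E[re^{i\alpha tr}]}{E[e^{i\alpha tr}]}$$

does not involve $\xi$ or $\eta$. Since $K'(0)=i\alpha\,\mathrm{Var}\,r$, the spectrum determines $\alpha$, which is nonzero by hypothesis. Moreover $\frac{d}{dt}\log\psi(\alpha t)=i\alpha K(t)$, so that

$$\Psi(\alpha t,s)=\frac{\Phi(t,s)}{\Phi(t,0)}\,\exp\Big(i\alpha\int_0^tK(t')\,dt'\Big),\qquad|t|<t_0. \tag{9}$$

Thus $\Psi(u,s)$ is known for all real $s$ and for $u$ in an interval.

For a bounded Borel set $S$, Fourier inversion in $s$ gives $E[e^{iur};\,W\in S]$ on that interval. As $r\le2.7\,W$, this function of $u$ is entire, and so it is known everywhere. The distribution of $(r,W)$ follows, and (B) gives that of $(r,\eta)$.

Finally, $E[e^{it\xi}]=\Phi(t,0)/\psi(\alpha t)$ wherever $\psi(\alpha t)\neq0$. Because $r\ge0$, the function $\psi$ is analytic in the upper half-plane and continuous up to the real axis. By the reflection principle it cannot vanish on a real interval. The characteristic function of $\xi$ is thus known on a dense set, and everywhere by continuity. ∎

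Result 3 also applies to the distributed local tensor called for in Refs. [5,6].

**Corollary.** *Under the hypotheses of Result 3, let Eq. (3) hold with a common unknown $\sigma$ and an arbitrary bounded distribution of local tensors. Then the spectrum determines $\sigma$ and the distribution of $(C_Q(0),\eta_0)$.*

*Proof.* By isotropy, the distribution of $(r,\eta)$ fixes that of $\pm\mathbf U$, where the sign is random. The characteristic function of $\pm\mathbf U$ is that of $\pm\mathbf U_0$ multiplied by $e^{-\sigma^2|\mathbf k|^2/2}$. If two solutions had $\sigma>\tilde\sigma$, the bounded vector $\pm\tilde{\mathbf U}_0$ would be distributed as $\pm\mathbf U_0$ plus a nonzero independent Gaussian vector. This is impossible. Hence $\sigma=\tilde\sigma$, and the Gaussian factor can be divided out. ∎

## V. Limits of the interpretation of spectra

### A. The exceptional slope

**Result 4.** *Let $\beta=-10/17$ and choose any $\eta_1,\eta_2\in[0,1]$. There are two distributions of the form (8) with the same MQMAS spectrum, one with $\eta=\eta_1$ at every site and the other with $\eta=\eta_2$.*

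*Proof.* Let $g_1$ and $g_2$ be distributed as $g$ for $\eta_1$ and $\eta_2$. Let $r'$ be positive and bounded, and take $g_1,g_2,r',\xi$ independent. The first distribution has $\eta=\eta_1$ and $r=r'g_2$. The second has $\eta=\eta_2$ and $r=r'g_1$. In both, $(X,W)$ is distributed as $(\xi,r'g_1g_2)$. ∎

The exception in Result 3 is therefore real. One spectrum may fail even to distinguish $\eta=0$ from $\eta=1$.

### B. Measurements at several fields

Let $r$ refer to a reference field $B_1$. At a field $B_j$, the MQMAS spectrum is equivalent to the distribution of

$$(\delta+\alpha_jr,\ rg),\qquad \alpha_j=\frac{10}{17}\Big(\frac{B_1}{B_j}\Big)^2 .$$

**Result 5.** (i) *Take any finite set of fields and any open box $O$ in the region $r>0$, $0<\eta<1$ of $(\delta,r,\eta)$ space. There is a smooth function $\Gamma$, supported in $O$ and of zero integral, whose MQMAS spectra vanish at all these fields, although $\int\Gamma\,d\delta$ is not identically zero.*

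(ii) *The spectra at any infinite set of fields bounded away from zero determine every distribution of $(\delta,C_Q,\eta)$.*

Part (i) is proved in Appendix D. If a density $P$ has a positive lower bound on $O$, the functions $P+t\Gamma$ are probability densities for small $t$. They share all their spectra but have different distributions of $(C_Q,\eta)$.

This applies in particular to any ECM with $\sigma>0$ and an independent Gaussian shift. A perfect fit at finitely many fields therefore cannot prove that the model holds, although Results 1–3 show that the answer is unique once it is assumed. The situation resembles tomography with finitely many views [16].

*Proof of (ii).* Fix a real $t\neq0$ and a bounded Borel set $S$. The function $\alpha\mapsto E[e^{it(\delta+\alpha r)};\,rg\in S]$ is entire, because $r$ is bounded when $rg\in S$. It is known on the set of the $\alpha_j$, which has a finite accumulation point, and hence it is known everywhere. This gives $E[e^{it\delta+iur};\,rg\in S]$ for all real $u$ and all $t\ne0$, and for $t=0$ by continuity. The distribution of $(\delta,r,W)$ follows, and (B) concludes. ∎

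## VI. Conclusion

The information carried by ideal MAS and MQMAS spectra can be summarised as follows.

| EFG | Chemical shift | Data | What is determined |
|---|---|---|---|
| One ECM family | Arbitrary | Three moments of $W$ | All EFG parameters, in closed form |
| Finite ECM mixture | Arbitrary | Distribution of $W$ | All families and weights |
| Finite ECM mixture | As in Result 2(ii) | One MAS spectrum | The same, and the shift distributions |
| Arbitrary, $Er^2<\infty$ | Eq. (8), $\beta\neq-10/17$ | One MQMAS spectrum | The distribution of $(\delta,C_Q,\eta)$ |
| Arbitrary | Arbitrary | Finitely many fields | In general, not even that of $(C_Q,\eta)$ |
| Arbitrary | Arbitrary | Infinitely many fields | The distribution of $(\delta,C_Q,\eta)$ |

The approximate procedure of Ref. [6] is thus replaced by an exact one whose input is the spectrum itself. Under Eq. (8), the distribution of $(C_Q,\eta)$ can in principle be measured with no model of the EFG.

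Two limitations remain. Real multiple-quantum excitation is not uniform over sites and orientations, and we have not included this effect. Also, Results 2, 3 and 5(ii) use analytic continuation. They establish uniqueness, but give no error bound for noisy data beyond the one stated in (B).

## Appendix A: Moments of the powder pattern

Every rotation-invariant polynomial in $\mathbf U$ is a polynomial in $r$ and $d=\frac12\det\mathbf V$, and $d^2=r^3\chi^2$. Let $\nabla$ and $\Delta$ act on the five components $U_i$.

The function $\Delta d$ is an invariant linear form, so it vanishes. This gives $E\det\mathbf V=\det\mathbf V_0$.

The function $|\nabla d|^2$ is an invariant quartic, hence a multiple of $r^2$. At fixed $r$, $d$ reaches its maximum $r^{3/2}$ at an axial tensor, where its gradient is radial and has length $3r$. Therefore $|\nabla d|^2=9r^2$ and $\Delta d^2=18r^2$. Since $\Delta r^3=54r^2$, the polynomial $H=(3d^2-r^3)/2$ is harmonic. It is one of the harmonics of the collective nuclear model [17].

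Next, $r^k\langle Z^k\rangle$ is an invariant polynomial of degree $2k$. It is a multiple of $r^k$ for $k\le2$, and a combination $e_1r^3+e_2H$ for $k=3$. For $\eta=0$ we have $Z=6P_4(\cos\theta)$, with $P_4$ the Legendre polynomial. Hence

$$\langle Z\rangle=0,\qquad\langle Z^2\rangle=4,\qquad e_1+e_2=216\,\langle P_4^3\rangle=\frac{3888}{1001}.$$

For a standard Gaussian $\mathbf U$, we have $EH=0$, $Er^3=315$ and

$$E(rZ)^3=8\,(6^3-2\cdot4^3+2)=720 .$$

Thus $e_1=16/7$ and $e_2=1600/1001$. Expanding $(1+\omega Z)^k$ gives Eqs. (5) and (6).

## Appendix B: Independence of the ECM signals

Suppose that $\sum A_jL_j=0$, and discard the terms with $A_j\equiv0$. We show that no term can remain.

### 1. Separation of the noise levels

Apart from the square root in Eq. (7), each term is single-valued and holomorphic outside a finite set. Continue the identity once around the point $1/(2\sigma^2c_0)$. Only the terms with this value of $\sigma$ change sign, so their sum vanishes separately.

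We may therefore assume a common $\sigma$ and remove the common denominator. This leaves $\sum A_jR_j=0$.

### 2. Expansion at an essential singularity

Near $s_2=1/(2\sigma^2c_2)$, use the coordinate $z=c_2s/(1-2\sigma^2c_2s)$. Then $s$ is a holomorphic function of $1/z$, and so are the coefficients of $Y_0$ and $Y_1$ in $R$.

Let $k_j\ge0$ be the order of vanishing of $A_j$ at $s_2$. Writing $Y$ for the function $Y_2$ of family $j$, we have

$$A_jR_j=z^{-k_j}\Big\langle e^{zY}\sum_{l\ge0}F_l(\mathbf n)\,z^{-l}\Big\rangle .$$

The series converges for large $|z|$, uniformly for $\mathbf n$ in a complex neighbourhood of the sphere. On the sphere, $F_0$ is a nonzero constant times a positive function.

Put $\mathcal B(t,\mathbf n)=\sum_{l\ge1}F_l(\mathbf n)\,t^{l-1}/(l-1)!$. This function is jointly analytic and of exponential type in $t$. If $r_0>0$, then for large positive $z$

$$A_jR_j=\int e^{zy}\,(\mathcal I^{k_j}h_j)(y)\,dy,\qquad(\mathcal Ih)(y)=\int_y^\infty h,$$

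$$h_j(y)=\big\langle F_0\,\delta_{\rm D}(Y-y)\big\rangle+\big\langle\mathcal B(Y-y,\mathbf n)\,\mathbf 1_{Y>y}\big\rangle, \tag{B1}$$

where $\delta_{\rm D}$ is the Dirac distribution. A family with $r_0=0$ contributes only a measure on $y\le0$. Uniqueness of the Laplace transform gives

$$\sum_{j:\,r_0>0}\mathcal I^{k_j}h_j(y)=0\qquad\text{for almost all }y>0. \tag{B2}$$

### 3. Singularities of $h_j$

We have $Y=r_0[1+(a^2-4b)/3]$. First let $\eta_0>0$, so that $\lambda_x<\lambda_y<\lambda_z$.

Where no $n_i$ vanishes, $a$ and $b$ are local coordinates on the sphere, and $Y$ has no critical point. On the circle $n_k=0$, one finds $Y=r_0(a+2\lambda_k)^2/3$. The only nonzero critical values therefore come from the three axes.

Near axis $i$, with $k$ denoting the index different from $i$ and $l$,

$$Y=\frac{r_0}3(\lambda_k-\lambda_l)^2+\frac{2r_0}3\sum_{l\ne i}(\lambda_l-\lambda_i)(\lambda_k-\lambda_l)\,n_l^2+\dots$$

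The $y$ axis is thus a nondegenerate maximum, with value $T_+$. The $x$ axis is a nondegenerate saddle, with value $T_-$. These values are

$$T_\pm=\frac{r_0\,(3\pm\eta_0)^2}{12\,(1+\eta_0^2/3)},$$

and the value on the $z$ axis is at most $T_-$.

It follows that $h_j$ has four properties:

- It vanishes above $T_+$.
- It is real-analytic on $(T_-,T_+)$, because the analytic flow of $\nabla Y/|\nabla Y|^2$ parametrises the regular level sets.
- All its derivatives stay bounded as $y\uparrow T_+$, by the Morse lemma.
- It is unbounded as $y\downarrow T_-$. The first term of (B1) diverges logarithmically at a saddle value, while the second is bounded.

For $\eta_0=0$, we have $Y=\frac34r_0\sin^4\theta$. In this case $|h_j|$ diverges like $(T_+-y)^{-1/2}$ as $y\uparrow T_+$.

### 4. Elimination of the families

Consider the families with the largest value $T>0$ of $T_+$. They have distinct values of $\eta_0$, and just below $T$ only they contribute to (B2).

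Suppose that one of them, $j$, has $\eta_0=0$. Differentiate (B2) $k_j$ times and let $y\uparrow T$. Term $j$ diverges and the others stay bounded, which is a contradiction.

Otherwise, their values $T_-=T(3-\eta_0)^2/(3+\eta_0)^2$ are distinct and smaller than $T$. Let family $j$ have the largest, $T'$. By analyticity, the sum over these families alone vanishes on all of $(T',T)$. Differentiate it $k_j$ times and let $y\downarrow T'$. Term $j$ diverges, while the others are analytic at $T'$. This is again a contradiction.

Only a family with $r_0=0$ can remain. It has $R_j=1$, so $A_j\equiv0$. This proves (A). ∎

## Appendix C: Inversion at the edge of the pattern

Let $(\theta,\phi)$ be the polar angles of $\mathbf n$. Put $\tau=\sin^2\theta$ and $\zeta=\sqrt{1-\ell}\,\cos2\phi$. Substitution in $q=(7a^2-4b)/3$ gives

$$q=\ell-\mathsf B\tau+\mathsf A\tau^2,\qquad \mathsf A=\frac74\big(\sqrt{3\ell}+\zeta\big)^2\ge\frac74,\qquad \mathsf B=1+5\ell+3\sqrt{3\ell}\,\zeta .$$

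The function $q$ is convex in $(n_x^2,n_y^2,n_z^2)$ and equals $\lambda_i^2$ on axis $i$. Since $\lambda_x^2,\lambda_y^2\le3/4$, we have $q\le\ell$ everywhere and $q\le3/4$ at $\tau=1$.

Take $3/4\le t\le\ell$. The roots of $q=t$ then satisfy $0\le\tau_-\le1\le\tau_+$. Their product is $(\ell-t)/\mathsf A\le1/7$, so $\tau_-\le1/7$ and the two roots stay separated.

The event $q>t$ is $\tau<\tau_-$. Since $|\cos\theta|$ is uniform, the density of $q$ at $t$ is

$$k(t,\ell)=\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{2\sqrt{1-\tau_-}\,\sqrt{\mathsf B^2-4\mathsf A(\ell-t)}} .$$

The integrand is smooth in $(t,\ell,\zeta)$, and its odd part in $\zeta$ averages to zero. Hence $k$ is continuously differentiable on the closed triangle $3/4\le t\le\ell\le1$. On the diagonal,

$$k(t,t)=\frac1{2\sqrt{(4t-1)(13t-1)}}\ge\frac1{12}.$$

Average over any distribution of $\ell$ and integrate by parts. For $3/4<t<1$ this gives

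$$p(t)=k(t,t)\,N(t)+\int_t^1\partial_\ell k(t,\ell)\,N(\ell)\,d\ell .$$

This is a Volterra equation of the second kind with a bounded kernel. Its Neumann series converges in $L^1$ and in $L^\infty$, which proves the bound in (B) with $C=12\exp(3\max|\partial_\ell k|)$. A possible atom at $\ell=3/4$ is fixed by normalisation. ∎

## Appendix D: Distributions invisible at finitely many fields

The proof uses the dimension count of Bernstein and Zeilberger [18], which we give in full.

### 1. A differential equation common to all moments

Extend $g$ to $\mathbf n\in\mathbb R^3$ as the homogeneous quartic $G=|\mathbf n|^4g(\mathbf n/|\mathbf n|)$. It is positive for $\mathbf n\ne0$, and its coefficients are rational in $\eta$. For the fields $j=1,\dots,J$ and integers $p,k\ge0$, put

$$F_j=(\delta+\alpha_jr)^p\,r^k\,G^k\,e^{-|\mathbf n|^2}.$$

Let $\partial^u$ be a derivative of order at most $N$ in the six variables $(\delta,r,\eta,\mathbf n)$. By induction on the order,

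$$\partial^uF_j=\Pi_{j,u}\,G^{-N}F_j .$$

Here $\Pi_{j,u}$ is a polynomial of degree at most $5N$ in the five variables $(p,k,\mathbf n)$, with coefficients in the field $\mathbb R(\delta,r,\eta)$. Indeed, each differentiation adds one factor $G^{-1}$ and raises the degree of the numerator by at most five.

There are $\binom{N+6}6$ derivatives. The $J$-tuples $(\Pi_{1,u},\dots,\Pi_{J,u})$ lie in a space of dimension $J\binom{5N+5}5$, which is smaller for large $N$. The tuples are then linearly dependent. After clearing denominators, we obtain

$$\sum_v\partial_{\mathbf n}^{\,v}D_vF_j=0\qquad\text{for all }j,p,k .$$

The $D_v$ are differential operators in $(\delta,r,\eta)$, not all zero. Their coefficients are polynomials independent of $j$, $p$, $k$ and $\mathbf n$.

Choose $v$ of least length with $D=D_v\neq0$. Multiply the identity by $\mathbf n^v$ and integrate over $\mathbb R^3$. Integration by parts removes every other term, and the radial integral is a positive constant. Hence

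$$D\big[(\delta+\alpha_jr)^p\,r^k\langle g^k\rangle\big]=0\qquad\text{for all }j,p,k .$$

### 2. Construction of $\Gamma$

The formal adjoint $D^\dagger$ is nonzero and has polynomial coefficients. There is thus a smooth function $h$, compactly supported in $O$, with $\Gamma=D^\dagger h\ne0$. Then

$$\int\Gamma\,(\delta+\alpha_jr)^p\,r^k\langle g^k\rangle\,d\delta\,dr\,d\eta=0\qquad\text{for all }j,p,k. \tag{D1}$$

These integrals are the moments of the spectrum of $\Gamma$ at field $j$. That spectrum is a compactly supported signed measure, so it vanishes. The case $p=k=0$ shows that $\Gamma$ has zero integral.

If $\int\Gamma\,d\delta\equiv0$, replace $\Gamma$ by its primitive in $\delta$, which is again compactly supported in $O$. Integration by parts in (D1), with $p+1$ in place of $p$, shows that the primitive also satisfies (D1).

This step cannot be repeated indefinitely. Otherwise every moment in $\delta$ of the original function would vanish for each $(r,\eta)$, and the function would be zero. The last function obtained proves Result 5(i). ∎
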